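\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Magnetic Schr\"odinger operators]{On Riesz transforms and Hardy spaces\\ for magnetic Schr\"odinger operators and systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On $\R^N$, $N\geq 2$, we study the operator
$$L=-\sum_{j=1}^N(\partial_j-iA_j)^2+V$$
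acting on $\C^m$-valued functions. The only assumptions are that the matrices $A_j\in L^2_{\rm loc}$ are Hermitian and that the matrix $V\in L^1_{\rm loc}$ is non-negative. We prove that an integrable function $f$ satisfies $\sup_{r>0}|e^{-r\sqrt L}f|\in L^1$ if and only if
$$(\partial_j-iA_j)L^{-1/2}f\in L^1\quad\text{for } j=1,\dots,N.$$
The constants in the corresponding equivalence of norms depend only on $N$ and $m$. For $m=1$ this characterizes the Hardy space of every magnetic Schr\"odinger operator with a non-negative potential by its Riesz transforms.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $f\in L^1(\R^N)$. By the work of Stein and Weiss \cite{SW} and of Fefferman and Stein \cite{FS}, the maximal function $\sup_{r>0}|e^{-r\sqrt{-\Delta}}f|$ is integrable exactly when the Riesz transforms $\partial_j(-\Delta)^{-1/2}f$ are. We show here that this remains true when $-\Delta$ is replaced by any magnetic Schr\"odinger operator with a non-negative potential, or by a system of such operators.

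Fix $N\geq2$ and $m\geq1$. Let $A_1,\dots,A_N\in L^2_{\rm loc}(\R^N)$ take values in the Hermitian $m\times m$ matrices, and let $V\in L^1_{\rm loc}(\R^N)$ take values in the non-negative ones. These matrices need not commute. Put $D_j=\partial_j-iA_j$, $D=(D_1,\dots,D_N)$, and
$$Q(g)=\int_{\R^N}\big(|Dg|^2+|V^{1/2}g|^2\big)\,dx,\qquad \cD(Q)=\{g\in L^2(\R^N;\C^m): Dg,\ V^{1/2}g\in L^2\},$$
the derivatives being taken in the sense of distributions. The form $Q$ is closed and densely defined. Let $L$ be the associated self-adjoint operator and let $P_r=e^{-r\sqrt L}$. The \emph{Hardy space} $H^1_L$ consists of those $f\in L^1(\R^N;\C^m)$ for which
$$\|f\|_{H^1_L}:=\Big\|\sup_{r>0}|P_rf|\Big\|_{1}<\infty.$$
The \emph{Riesz transforms} $R_j=D_jL^{-1/2}$ are of weak type $(1,1)$ (see Subsection \ref{sub:Riesz}), so $R_jf$ is a measurable function for every $f\in L^1$. Our result reads as follows.

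\begin{theorem}\label{teo:main}
For $f\in L^1(\R^N;\C^m)$ the following two conditions are equivalent.
\begin{enumerate}[(a)]
\item $f\in H^1_L$.
\item $R_jf\in L^1$ for $j=1,\dots,N$.
\end{enumerate}
Moreover, there is a constant $C$, depending only on $N$ and $m$, such that
$$C^{-1}\|f\|_{H^1_L}\leq\|f\|_1+\sum_{j=1}^N\|R_jf\|_1\leq C\|f\|_{H^1_L}.$$
\end{theorem}

\begin{remark}
Let $m=1$. Jiang, Yang and Yang \cite{JYY} proved that $\|\sup_t|e^{-tL}f|\|_1$ and $\|\sup_r|P_rf|\|_1$ are comparable for $f\in L^2$. Applying this to $P_\eps f$, and using Fatou's lemma and subordination, we see that $H^1_L$ is also the space of all $f\in L^1$ with $\sup_t|e^{-tL}f|\in L^1$.
\end{remark}

\begin{remark}
Condition (b) does not involve $V^{1/2}L^{-1/2}f$, although this operator may be unbounded on $L^1$ (see \cite{D}). By the Hahn--Banach theorem, Theorem \ref{teo:main} also gives a Fefferman--Stein decomposition: every bounded functional on $H^1_L$ has the form $f\mapsto\int\langle f,\varphi_0\rangle+\sum_j\int\langle R_jf,\varphi_j\rangle$ with $\varphi_0,\dots,\varphi_N\in L^\infty$.
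\end{remark}

For $m=1$ the implication (a)$\implies$(b) is known. It follows from Duong, Ouhabaz and Yan \cite{DOY} together with \cite{JYY}; see also \cite{HLMMY} for $A=0$. The difficulty lies in the converse. For $A=0$ it was obtained for reverse H\"older potentials \cite{DZ1}, for compactly supported potentials \cite{DP1}, for potentials adapted to a covering by cubes \cite{DP2}, and for Green bounded potentials \cite{DZ2}. The recent paper \cite{H} treats Dunkl--Schr\"odinger operators, again under conditions related to a covering. For a constant magnetic field, Mauceri, Picardello and Ricci \cite{MPR} gave a characterization by twisted convolutions with truncated Riesz kernels. To our knowledge the converse was not known for general magnetic fields or for systems. For Riesz transforms of systems on $L^p$, $p>1$, see \cite{ALLOR}.

When $A=0$ one can compare $L$ with $-\Delta$ through the operator $(-\Delta)^{1/2}L^{-1/2}$, which is bounded on $L^1$ (see \cite{DZ2}, \cite{D}). A vector potential destroys this comparison. Already for a constant vector $A\neq0$ and $V=0$ that operator has the unbounded symbol $|\xi|/|\xi-A|$. What survives is the diamagnetic inequality $|e^{-tL}g|\leq e^{t\Delta}|g|$, and it gives no direct information on the phase of $g$.

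We use an observation from the paper of Dziuba\'nski and Hejna \cite{DH} on Schr\"odinger semigroups with Green bounded potentials: since the free semigroup conserves mass, integrating the difference of the two semigroups bounds the total absorption. We apply it to the defect in the diamagnetic inequality. This controls the component of $P_rf(x)$ in the direction of $g(x)$, where $g=L^{-1/2}f$ (Section \ref{sec:defect}). Lower bounds where the defect is small, loosely analogous to those of \cite{DH}, produce functions of finite energy whose supremum dominates $|g|$ (Section \ref{sec:lower}). Adding random combinations of these functions to $g$ changes its direction and gives access to further components. An induction on the number of remaining directions completes the proof (Section \ref{sec:proof}).

\section{Preliminaries}

\subsection{Notation}
Constants $C,c$ depend only on $N$ and $m$. We write $|Y|$ for the Hilbert--Schmidt norm of a matrix and $M$ for the Hardy--Littlewood maximal operator. A cube $J$ has center $x_J$ and side $\ell_J$, and $\lambda J$ is the concentric cube of side $\lambda\ell_J$. We put $\cD_1=\cD(Q)\cap L^1$ and
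$$s_g=g/|g|\ \text{ on }\{g\neq0\},\qquad s_g=0\ \text{ on }\{g=0\}.$$
All operators act on $\C^{m\times p}$-valued functions, $p\leq m+1$, column by column. This amounts to replacing $m$ by $mp$, so the definitions and lemmas of Sections 2--4 apply to such functions.

\subsection{The semigroups}
Let $K_t=e^{-tL}$, $H_t=e^{t\Delta}$ and $P^0_r=e^{-r\sqrt{-\Delta}}$, and let $h_t$ be the Gauss kernel. The next lemma goes back to Kato \cite{K}; see also \cite{HSU}, \cite{Si}. Appendix \ref{app} contains the short proof in our generality.

\begin{lemma}\label{lem:dia}
If $g\in\cD(Q)$, then $|g|\in W^{1,2}(\R^N)$, $\partial_j|g|=\re\langle D_jg,s_g\rangle$, and $Dg=0$ a.e.\ on $\{g=0\}$. Moreover, $|K_tf|\leq H_t|f|$ for $f\in L^2$.
\end{lemma}

Consequently $L$ is injective and
\begin{equation}\label{eq:kernel}
K_tg(x)=\int_{\R^N}h_t(x-y)T_t(x,y)g(y)\,dy,
\end{equation}
where the matrices $T_t(x,y)$ have operator norm at most $1$. This formula defines $K_t$ on $L^1+L^\infty$. The semigroup is strongly continuous on $L^1$, by its continuity on $L^2$ and the domination. With $c_0=(2\sqrt\pi)^{-1}$ we have
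$$P_rg=\int_0^\infty\eta_r(t)K_tg\,dt,\qquad \eta_r(t)=c_0\,r\,t^{-3/2}e^{-r^2/4t},$$
and the same formula relates $P^0_r$ to $H_t$. Note that
\begin{equation}\label{eq:eta}
r^{-1}\eta_r(t)\uparrow c_0t^{-3/2}\ \text{ as } r\downarrow0,\qquad |\partial_r\eta_r(t)|\leq c_0t^{-3/2}.
\end{equation}
For $g\in L^1+L^\infty$ we fix a jointly measurable version of $K_tg(x)$. Then $r\mapsto P_rg(x)$ is smooth for a.e.\ $x$, and we set
$$S_rg=-\partial_rP_rg,\qquad S^*g=\sup_{r>0}|S_rg|.$$
If $g\in\cD(Q)$, then $S_rg=P_rL^{1/2}g$, and so $|L^{1/2}g|\leq S^*g$.

\subsection{Riesz transforms}\label{sub:Riesz}
The vector $R=DL^{-1/2}$ is a contraction on $L^2$. We use the following theorem of Sikora \cite{S}, stated here for $\R^N$. Suppose that a non-negative self-adjoint operator $L$ on vector-valued functions satisfies the Davies--Gaffney estimate and $\|e^{-tL}\|_{L^1\to L^2}\leq Ct^{-N/4}$. If $D$ is a local operator and $DL^{-1/2}$ is bounded on $L^2$, then $DL^{-1/2}$ is of weak type $(1,1)$. Both assumptions on $L$ follow from Lemma \ref{lem:dia}. For $m=1$ see also \cite{DOY} and \cite{O}. Thus $R$ extends to a continuous operator from $L^1$ to $L^{1,\infty}$.

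\subsection{Harmonic functions}
For a real function $\phi\in L^1+L^\infty$ let
$$\cM\phi(x)=\sup\big\{|\nabla_{y,r}P^0_r\phi(y)|:\ r>0,\ |y-x|\leq4\sqrt N\,r\big\}.$$
Put $q=(N-1)/N$. The $q$-th power of the length of the gradient of a harmonic function in $\R^{N+1}$ is subharmonic. This gives, for $\phi\in W^{1,2}(\R^N)$,
\begin{equation}\label{eq:SW}
\cM\phi\leq C\big[M\big(|\nabla\phi|^q+|(-\Delta)^{1/2}\phi|^q\big)\big]^{1/q}
\end{equation}
(see \cite{SW} and \cite[Chapter VII]{St}). For such $\phi$, the maximal characterization of $H^1(\R^N)$ and the boundedness of the classical Riesz transforms on this space \cite{FS} give
\begin{equation}\label{eq:FS}
\|\nabla\phi\|_1\leq C\Big\|\sup_{r>0}|\partial_rP^0_r\phi|\Big\|_1.
\end{equation}

\section{Two seminorms - introductory results}

Both implications of Theorem \ref{teo:main} will come from one argument, which we run in two cases. In each case we specify a seminorm $\cN$, possibly infinite, and a family $\cX$ of linear operators.

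\smallskip
\noindent{\bf Case A.} Here $\cX=\{S_r:r>0\}$. For $g\in L^1+L^\infty$, let $\cN(g)$ be the infimum of the numbers $E$ for which there are $g_n\in\cD_1$ and $\gamma,\gamma_n\geq0$ such that
\begin{gather}
g_n\to g\ \text{ in } L^1+L^\infty,\qquad \|L^{1/2}g_n\|_1\leq E,\label{eq:A1}\\
|Dg_n|\leq\gamma+\gamma_n,\qquad\|\gamma\|_1\leq E,\qquad\gamma_n\to0\ \text{ in } L^{1,\infty}+L^2.\label{eq:A2}
\end{gather}

\noindent{\bf Case B.} Here $\cX=\{D_1,\dots,D_N\}$. We put $\cN(g)=\|S^*g\|_1$ for $g\in\cD_1$, and $\cN(g)=\infty$ otherwise. Observe that \eqref{eq:A1} holds with $g_n=g$ and $E=\cN(g)$.

\smallskip
In both cases we write $\cX^*g=\sup_{X\in\cX}|Xg|$. Unless a case is named, all statements below refer to both.

\begin{theorem}\label{teo:est}
If $\cN(g)<\infty$, then $\|\cX^*g\|_1\leq C\cN(g)$.
\end{theorem}

The proof is completed in Section \ref{sec:proof}. We begin with two elementary lemmas.

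\begin{lemma}\label{lem:basic}
Let $\cN(g)<\infty$ and $u(x,r)=P_rg(x)$. For every $r>0$ we have
\begin{equation}\label{eq:decay}
\|P^0_r|g|\|_\infty\leq C\cN(g)r^{1-N},
\end{equation}
and $Du(\cdot,r),\,V^{1/2}u(\cdot,r)\in L^2$. Moreover, for $0\leq\varphi\in C_c^\infty(\R^N\times(0,\infty))$,
\begin{equation}\label{eq:energy}
\iint\varphi\,\big(|Du|^2+|V^{1/2}u|^2\big)\,dx\,dr\leq\frac12\iint|u|^2\,\Delta_{x,r}\varphi\,dx\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Take $g_n$ as in \eqref{eq:A1}, and put $f_n=L^{1/2}g_n$ and $u_n(\cdot,r)=P_rg_n$. Since $g_n=\int_0^\infty P_\rho f_n\,d\rho$, we get $P^0_r|g_n|\leq\int_r^\infty P^0_\rho|f_n|\,d\rho\leq CEr^{1-N}$. This proves \eqref{eq:decay}.

Pairing the equation $\partial_r^2u_n=Lu_n$ with $\varphi u_n$ and taking real parts, we obtain
$$\iint\varphi\,\big(|Du_n|^2+|V^{1/2}u_n|^2+|\partial_ru_n|^2\big)=\frac12\iint|u_n|^2\Delta_{x,r}\varphi.$$
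Now $u_n\to u$ uniformly on $\{r\geq r_0\}$ for each $r_0>0$, and $Q(u_n(\cdot,r))=\|P_rf_n\|_2^2\leq CE^2r^{-N}$. Hence $Du_n(\cdot,r)$ and $V^{1/2}u_n(\cdot,r)$ converge weakly in $L^2$ to $Du(\cdot,r)$ and $V^{1/2}u(\cdot,r)$. Lower semicontinuity and Fatou's lemma give \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:atom}
If $W\in\cD(Q)$ vanishes outside $2J$ for a cube $J$, then
$$\|W\|_*:=\cN(W)+\|\cX^*W\|_1\leq C\ell_J^{N/2}\big(Q(W)^{1/2}+\ell_J^{-1}\|W\|_2\big).$$
\end{lemma}

\begin{proof}
It suffices to bound $\|DW\|_1$ and $\|S^*W\|_1$. For the first norm use the Cauchy--Schwarz inequality. The same inequality handles $\int_{4J}S^*W$, because $S^*W\leq CM(L^{1/2}W)$. For $x\notin4J$ we have, by \eqref{eq:eta},
$$S^*W(x)\leq c_0\int_0^\infty H_t|W|(x)\,t^{-3/2}\,dt=C\int_{2J}\frac{|W(y)|}{|x-y|^{N+1}}\,dy.$$
The integral of the right side over the complement of $4J$ is at most $C\ell_J^{-1}\|W\|_1$.
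\end{proof}

\section{The defect in the diamagnetic inequality}\label{sec:defect}

\subsection{The total defect}
For $g\in L^1+L^\infty$ we define
$$d_t=H_t|g|-\re\langle K_tg,s_g\rangle\geq0,\qquad\kappa_g=c_0\int_0^\infty d_t\,t^{-3/2}\,dt.$$
Integrating $d_t$ against $\eta_r/r$ and against $\partial_r\eta_r$, we deduce from \eqref{eq:eta} that, for a.e.\ $x$,
\begin{gather}
r^{-1}\big(P^0_r|g|-\re\langle P_rg,s_g\rangle\big)\uparrow\kappa_g\quad\text{as } r\downarrow0,\label{eq:mono}\\
\big|\re\langle S_rg,s_g\rangle+\partial_rP^0_r|g|\,\big|\leq\kappa_g\quad\text{for all } r>0.\label{eq:radial}
\end{gather}
The next lemma is our counterpart of the bound on the total absorption in \cite{DH}.

\begin{lemma}\label{lem:mass}
If $g\in\cD_1$ and $f=L^{1/2}g\in L^1$, then $\|\kappa_g\|_1\leq\|f\|_1$ and $\|(-\Delta)^{1/2}|g|\|_1\leq2\|f\|_1$.
\end{lemma}

\begin{proof}
Since $\int P^0_r|g|=\int|g|=\int\langle g,s_g\rangle$, the integral of the left side of \eqref{eq:mono} equals
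$$\frac1r\int_{\R^N}\re\langle g-P_rg,s_g\rangle\,dx\leq\frac1r\int_0^r\|P_\rho f\|_1\,d\rho\leq\|f\|_1.$$
The first claim follows by monotone convergence. Letting $r\to0$ in \eqref{eq:radial}, we get $\big|(-\Delta)^{1/2}|g|\big|\leq|f|+\kappa_g$, which gives the second.
\end{proof}

\begin{proposition}\label{prop:modulus}
Let $\cN(g)<\infty$ and put $\cH_g=\kappa_g+\cM|g|$. Then $\|\cH_g\|_1\leq C\cN(g)$. For a.e.\ $x$, all $X\in\cX$ and all $r>0$ we have
\begin{gather}
|\re\langle Xg(x),g(x)\rangle|\leq|g(x)|\,\cH_g(x),\qquad |Xg(x)|\leq\cH_g(x)\ \text{ if } g(x)=0,\label{eq:one}\\
\big|P^0_r|g|(y)-|g(x)|\big|\leq Cr\,\cH_g(x)\quad\text{if } |y-x|\leq4\sqrt N\,r,\label{eq:osc}\\
|P_rg(x)-g(x)|^2\leq4r\,|g(x)|\,\cH_g(x)+r^2\,\cH_g(x)^2.\label{eq:close}
\end{gather}
\end{proposition}

\begin{proof}
We first estimate $\cM|g|$. In Case B, \eqref{eq:radial} and Lemma \ref{lem:mass} show that $\sup_r|\partial_rP^0_r|g||$ has $L^1$ norm at most $2\cN(g)$. By \eqref{eq:FS}, $\|\nabla|g|\|_1\leq C\cN(g)$. Since $M$ is bounded on $L^{1/q}$, \eqref{eq:SW} and Lemma \ref{lem:mass} give $\|\cM|g|\|_1\leq C\cN(g)$.

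In Case A take $g_n,\gamma,\gamma_n$ as in \eqref{eq:A1}--\eqref{eq:A2}, and let $\sigma_n=(-\Delta)^{1/2}|g_n|$. By Lemma \ref{lem:dia} and \eqref{eq:SW},
$$\cM|g_n|\leq C(M\gamma^q)^{1/q}+C(M\gamma_n^q)^{1/q}+C(M|\sigma_n|^q)^{1/q}.$$
The first and the last term have $L^1$ norms at most $CE$. The operator $M$ is bounded on $L^{1/q,\infty}$ and on $L^{2/q}$, so the middle term tends to $0$ a.e.\ along a subsequence. Since $\cM|g|\leq\liminf\cM|g_n|$ along any subsequence, Fatou's lemma gives $\|\cM|g|\|_1\leq CE$.

For a.e.\ $x$ we have $P^0_r|g|(x)\to|g(x)|$ as $r\to0$, and therefore
\begin{equation}\label{eq:vert}
\big|P^0_r|g|(x)-|g(x)|\big|\leq r\,\cM|g|(x).
\end{equation}
Integrating the gradient along the segment from $(x,r)$ to $(y,r)$, we get \eqref{eq:osc}.

Next we estimate $\kappa_g$. On $\{g=0\}$ we have $\kappa_g\leq\cM|g|$, by \eqref{eq:mono} and \eqref{eq:vert}. Along a subsequence, $s_{g_n}\to s_g$ a.e.\ on $\{g\neq0\}$. Applying \eqref{eq:mono} to $g_n$ and letting $n\to\infty$ with $r$ fixed, we see that $\kappa_g\leq\liminf\kappa_{g_n}$ a.e.\ on that set. Lemma \ref{lem:mass} and Fatou's lemma finish the proof of $\|\cH_g\|_1\leq C\cN(g)$.

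In Case B, \eqref{eq:one} follows from Lemma \ref{lem:dia}, since $|\nabla|g||\leq\cM|g|$ a.e. In Case A its first part follows from \eqref{eq:radial}. For the second part, note that $|K_tg|\leq d_t$ on $\{g=0\}$, so that $|S_rg|\leq\kappa_g$ there.

Finally, \eqref{eq:mono} and \eqref{eq:vert} give $|P_rg|\leq|g|+r\cH_g$ and $\re\langle P_rg,s_g\rangle\geq|g|-r\cH_g$. Expanding $|P_rg-g|^2$, we obtain \eqref{eq:close}.
\end{proof}

\subsection{A chain rule}
Let $\psi$ be a smooth $\C^p$-valued function on the Hermitian $p\times p$ matrices of positive trace, homogeneous of degree $0$. For $Y\in\C^{m\times p}$ put
\begin{equation}\label{eq:Psi}
\Psi(Y)=Y\psi(Y^*Y),\qquad\Psi(0)=0.
\end{equation}
The map $\Psi$ is Lipschitz, homogeneous of degree $1$, and smooth off the origin. We denote its real differential by $d\Psi$ and agree that $d\Psi(0)=0$. The following lemma is in the spirit of the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC}. Its constants depend also on $\psi$.

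\begin{lemma}\label{lem:chain}
Let $G$ be a $\C^{m\times p}$-valued function with $\cN(G)<\infty$. Then $\cN(\Psi(G))\leq C\cN(G)$ and, for a.e.\ $x$ and all $X\in\cX$,
\begin{equation}\label{eq:chain}
\big|X\Psi(G)-d\Psi(G)[XG]\big|\leq C\kappa_G.
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for all $Y,Y_0\in\C^{m\times p}$ and every contraction $T$ of $\C^m$,
\begin{equation}\label{eq:alg}
\big|T\Psi(Y)-d\Psi(Y_0)[TY]\big|\leq C\big(|Y|-\re\langle TY,s\rangle\big),
\end{equation}
where $s=Y_0/|Y_0|$, and $s=0$ if $Y_0=0$. This is clear if $Y_0=0$ or $Y'=TY$ vanishes. Otherwise let $s'=Y'/|Y'|$. We have $d\Psi(Y_0)=d\Psi(s)$ and $d\Psi(s)[s]=\Psi(s)$, so Taylor's formula yields
$$\big|\Psi(Y')-d\Psi(Y_0)[Y']\big|\leq C|Y'|\,|s'-s|^2=2C\big(|Y'|-\re\langle Y',s\rangle\big).$$
Further, $T\Psi(Y)-\Psi(Y')=Y'\big(\psi(Y^*Y)-\psi(Y'^*Y')\big)$. The matrix $Y^*Y-Y'^*Y'$ is non-negative and has trace $|Y|^2-|Y'|^2$. Hence
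$$|T\Psi(Y)-\Psi(Y')|\leq C(|Y|-|Y'|),$$
by the mean value theorem if $|Y'|\geq|Y|/2$, and by the boundedness of $\psi$ on non-negative matrices otherwise. Adding the two estimates, we get \eqref{eq:alg}.

Apply \eqref{eq:alg} with $Y_0=G(x)$, $Y=G(y)$, $T=T_t(x,y)$, and integrate against $h_t(x-y)\,dy$. By \eqref{eq:kernel},
$$|K_t\Psi(G)-d\Psi(G)[K_tG]|\leq Cd_t,$$
where $d_t$ is formed with $G$. Integration against $\partial_r\eta_r$ proves \eqref{eq:chain} for $X=S_r$, for every $G\in L^1+L^\infty$.

Now let $G\in\cD_1$, so that $G\in W^{1,1}_{\rm loc}$. Since $\Psi(UY)=U\Psi(Y)$ for unitary $U$, we have $d\Psi(Y)[iA_jY]=iA_j\Psi(Y)$. The usual chain rule then gives $D_j\Psi(G)=d\Psi(G)[D_jG]$, which implies \eqref{eq:chain} for $X=D_j$. Also $|V^{1/2}\Psi(G)|\leq C|V^{1/2}G|$. Thus $\Psi(G)\in\cD_1$ and
$$|D\Psi(G)|\leq C|DG|,\qquad S^*\Psi(G)\leq C(S^*G+\kappa_G),\qquad |L^{1/2}\Psi(G)|\leq C(|L^{1/2}G|+\kappa_G).$$
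The last inequality is obtained from \eqref{eq:chain} with $X=S_r$ and $r\to0$. Together with Lemma \ref{lem:mass}, these bounds give $\cN(\Psi(G))\leq C\cN(G)$. In Case A they are applied to each term of the approximating sequence.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Frames}
The following lemma fixes a constant $\theta$ for the rest of the paper. We denote identity matrices by $\mathbf 1$.

\begin{lemma}\label{lem:gauss}
There is $\theta\in(0,1)$, depending only on $m$, with the following property. Let $1\leq p\leq m$, and let $\Sigma\neq0$ be a non-negative $m\times m$ matrix with $\Sigma\leq p^{-1}(\tr\Sigma)\mathbf 1$. Let $\Xi$ be an $m\times p$ matrix of independent standard complex Gaussian variables, and let $Z=\Sigma^{1/2}\Xi$. Then
$$\mathbb P\big(Z^*Z\geq2\theta(|Z|^2+\tr\Sigma)\mathbf 1\big)\geq\tfrac12.$$
\end{lemma}

\begin{proof}
We may assume that $\tr\Sigma=1$. If the lemma fails, it fails for some fixed $p$ along sequences $\theta_n\to0$ and $\Sigma_n\to\Sigma$. The limit satisfies $\Sigma\leq p^{-1}\mathbf 1$ and $\tr\Sigma=1$, so its rank is at least $p$. Hence $\Sigma^{1/2}\Xi$ has rank $p$ almost surely. It follows that, almost surely, the inequality holds for $\Sigma_n$ and $\theta_n$ when $n$ is large. This is a contradiction.
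\end{proof}

Let $0\leq k\leq m$, $g\colon\R^N\to\C^m$ and $Z\colon\R^N\to\C^{m\times k}$. We call $(g,Z)$ a \emph{$k$-pair} if $\cN(g)+\cN(Z)<\infty$ and
\begin{equation}\label{eq:pair}
Z^*g=0,\qquad Z^*Z\geq\theta\big(|Z|^2+|g|^2\big)\mathbf 1\qquad\text{a.e.\ on }\{g\neq0\}.
\end{equation}
For $k=0$ the function $Z$ is absent and \eqref{eq:pair} is void. A \emph{$p$-frame} is a compactly supported $\C^{m\times p}$-valued function $W\in\cD(Q)$ such that $W(x)^*W(x)$ is a multiple of $\mathbf 1$ for a.e.\ $x$. This section is devoted to the following result.

\begin{proposition}\label{prop:frames}
Let $(g,Z)$ be a $k$-pair with $k<m$. There are $(k+1)$-frames $W_1,W_2,\dots$ such that
$$\sup_i|W_i|\geq|g|\quad\text{a.e.},\qquad\sum_i\|W_i\|_*\leq C\big(\cN(g)+\cN(Z)\big).$$
\end{proposition}

We may assume that $g\not\equiv0$. Put $E=\cN(g)+\cN(Z)$ and $\cH=\cH_g+\cH_Z$. In the rest of the section $I$ and $J$ denote dyadic cubes, and $\widehat I$ is the parent of $I$. Define
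$$a_J=P^0_{\ell_J}|g|(x_J)>0,\qquad\lambda_J=\sup_{I\supseteq J}\Big(\frac1{|3I|}\int_{3I}\cH^{1/2}\Big)^2,\qquad\lambda^*(x)=\sup_{J\ni x}\lambda_J.$$
Since $\lambda^*\leq C(M\cH^{1/2})^2$, Proposition \ref{prop:modulus} gives
\begin{equation}\label{eq:lambda}
\|\lambda^*\|_1\leq CE.
\end{equation}
By \eqref{eq:osc},
\begin{equation}\label{eq:aJ}
\big|a_J-|g(x)|\big|\leq C\ell_J\cH(x)\quad\text{for a.e.\ } x\in3J.
\end{equation}
Using this for $I$ and $\widehat I$ and taking the essential infimum over $x\in I$, we get
\begin{equation}\label{eq:step}
|a_I-a_{\widehat I}|\leq C\ell_{\widehat I}\lambda_{\widehat I}.
\end{equation}
We say that $J$ is \emph{flat} if $\ell_J\lambda_J\leq\eps a_J$. The number $\eps=\eps(N,m)\in(0,1)$ is chosen so small that the proof of the next lemma works and that, by \eqref{eq:step},
\begin{equation}\label{eq:flatstep}
\tfrac34a_{\widehat I}\leq a_I\leq\tfrac54a_{\widehat I}\quad\text{whenever }\widehat I\text{ is flat}.
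\end{equation}

\subsection{Flat cubes}

\begin{lemma}\label{lem:flat}
For every flat cube $J$ there are a $(k+1)$-frame $W_J$ and a family $\mathcal B(J)$ of dyadic subcubes of $J$ such that
$$\|W_J\|_*\leq C\ell_J^{N-1},\qquad\sum_{I\in\mathcal B(J)}\ell_I^{N-1}\leq\tfrac12\ell_J^{N-1},\qquad |W_J|\geq1\ \text{ a.e.\ on } J\setminus\bigcup\mathcal B(J).$$
\end{lemma}

\begin{proof}
Write $\ell=\ell_J$. The constants in this proof do not depend on $\eps$. If $k\geq1$, let $b_J=P^0_\ell|Z|(x_J)$; by \eqref{eq:pair}, $b_J\geq\theta^{1/2}a_J$. Consider the $\C^{m\times(k+1)}$-valued functions
$$Y=(g/a_J,\ Z/b_J),\qquad u(\cdot,r)=P_rY.$$
For $k=0$ everything that refers to $Z$ is omitted. Put $\omega=\ell\cH/a_J$. Flatness implies
\begin{equation}\label{eq:omega}
\int_{3J}\omega^{1/2}\leq\eps^{1/2}|3J|.
\end{equation}

Let $x\in3J$ and $\ell\leq r\leq4\ell$. Comparing Poisson kernels, we see that $|u(x,r)|\leq C$. Applying \eqref{eq:osc} and \eqref{eq:close} to $g$ and to $Z$, we obtain, for a.e.\ $x\in3J$ with $\omega(x)\leq1$,
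\begin{equation}\label{eq:near}
\Big|\frac{|g(x)|}{a_J}-1\Big|+\Big|\frac{|Z(x)|}{b_J}-1\Big|+|u(x,r)-Y(x)|\leq C\omega(x)^{1/2}.
\end{equation}
Let $\nu=1$ if $k=0$, and $\nu=2$ otherwise. It follows that $\big||u|^2-\nu\big|\leq C\omega^{1/2}$ a.e.\ on $3J\times[\ell,4\ell]$, including the points where $\omega>1$.

Choose a smooth $\varphi\geq0$ supported in this box, equal to $1$ on $2J\times[2\ell,3\ell]$, with $|\Delta_{x,r}\varphi|\leq C\ell^{-2}$. Since $\iint\Delta_{x,r}\varphi=0$, we may replace $|u|^2$ by $|u|^2-\nu$ in \eqref{eq:energy}. By \eqref{eq:omega} the right side of \eqref{eq:energy} is at most $C\eps^{1/2}\ell^{N-1}$. So there is $r\in(2\ell,3\ell)$ such that $w=u(\cdot,r)$ satisfies
\begin{equation}\label{eq:slice}
\int_{2J}\big(|Dw|^2+|V^{1/2}w|^2\big)\,dx\leq C\eps^{1/2}\ell^{N-2}.
\end{equation}

Consider the Gram matrix $\Gamma=w^*w$. As $A_j$ is Hermitian, $\partial_j\Gamma=(D_jw)^*w+w^*D_jw$. Hence
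\begin{equation}\label{eq:gram}
|\nabla\Gamma|\leq C|Dw|\ \text{ on } 2J,\qquad\ell\int_J|\nabla\Gamma|^2\leq C\eps^{1/2}\ell^{N-1}.
\end{equation}
By \eqref{eq:omega}, the set $\{x\in J:\omega(x)>\eps^{1/2}\}$ has measure at most $3^N\eps^{1/4}|J|$. On the rest of $J$, if $\eps$ is small, \eqref{eq:pair} and \eqref{eq:near} give first $Y^*Y\geq\frac\theta4\mathbf 1$ and then $\Gamma\geq\frac\theta8\mathbf 1$. Let $\Gamma_I$ denote the mean of $\Gamma$ over $I$. Since $\Gamma\geq0$ everywhere, we conclude that $\Gamma_J\geq\frac\theta{10}\mathbf 1$.

Let $\mathcal B(J)$ consist of the maximal cubes $I\subseteq J$ for which $\ell\int_I|\nabla\Gamma|^2>\eps^{1/4}\ell_I^{N-1}$. They are disjoint, so by \eqref{eq:gram}
$$\sum_{I\in\mathcal B(J)}\ell_I^{N-1}\leq C\eps^{1/4}\ell^{N-1}\leq\tfrac12\ell^{N-1}.$$
Let $x\in J\setminus\bigcup\mathcal B(J)$ be a Lebesgue point of $\Gamma$. The Poincar\'e inequality gives
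$$|\Gamma(x)-\Gamma_J|\leq C\sum_{x\in I\subseteq J}\ell_I\Big(\frac1{|I|}\int_I|\nabla\Gamma|^2\Big)^{1/2}\leq C\eps^{1/8}\sum_{x\in I\subseteq J}(\ell_I/\ell)^{1/2}\leq C\eps^{1/8}.$$
Therefore $\Gamma(x)\geq\frac\theta{20}\mathbf 1$ if $\eps$ is small.

Fix a smooth function $0\leq\beta\leq1$ on Hermitian matrices which equals $1$ on $\{\Gamma\geq\frac\theta{20}\mathbf 1\}$ and is supported in $\{\Gamma\geq\frac\theta{40}\mathbf 1\}$. Take a smooth $0\leq\zeta\leq1$, supported in $2J$ and equal to $1$ on $J$, with $|\nabla\zeta|\leq C/\ell$. Put
$$W_J=\zeta\,\beta(\Gamma)\,w\,\Gamma^{-1/2}.$$
Then $W_J^*W_J=\zeta^2\beta(\Gamma)^2\mathbf 1$, which equals $\mathbf 1$ a.e.\ on $J\setminus\bigcup\mathcal B(J)$. Moreover,
$$|DW_J|+|V^{1/2}W_J|\leq C\big(|Dw|+|V^{1/2}w|+\ell^{-1}\big)\quad\text{on } 2J.$$
Thus $Q(W_J)\leq C\ell^{N-2}$ by \eqref{eq:slice}, and Lemma \ref{lem:atom} bounds $\|W_J\|_*$.
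\end{proof}

For a flat cube $J$, let $F_J$ be the set of $x\in J$ such that every cube $I$ with $x\in I\subseteq J$ is flat.

\begin{lemma}\label{lem:iter}
For every flat cube $J$ there is a family $\mathcal G(J)$ of flat cubes such that $\sum_{I\in\mathcal G(J)}\|W_I\|_*\leq C\ell_J^{N-1}$ and $\sup_{I\in\mathcal G(J)}|W_I|\geq1$ a.e.\ on $F_J$.
\end{lemma}

\begin{proof}
Put $\mathcal G_0=\{J\}$, and let $\mathcal G_{n+1}$ consist of the flat cubes which belong to $\mathcal B(I)$ for some $I\in\mathcal G_n$. Let $\mathcal G(J)=\bigcup_n\mathcal G_n$. By Lemma \ref{lem:flat}, $\sum_{I\in\mathcal G_n}\ell_I^{N-1}\leq2^{-n}\ell_J^{N-1}$, which gives the first claim. Apart from a null set, a point of $F_J$ at which all $|W_I|$, $I\in\mathcal G(J)$, are smaller than $1$ lies in $\bigcup\mathcal G_n$ for every $n$. But $|\bigcup\mathcal G_n|\leq2^{-n}|J|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:frames}}
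The argument is a dyadic variant of the level set method used for capacitary inequalities (see \cite{M}).

Call a flat cube a \emph{top} if its parent is not flat. Every cube has an ancestor which is not flat. Indeed, otherwise \eqref{eq:flatstep} would force $a_I\geq c(4/5)^n$ for its ancestors $I$ of side $2^n$ and some $c>0$, contradicting \eqref{eq:decay}. Hence for each flat $I$ there is a unique top $J(I)\supseteq I$ such that all cubes between $I$ and $J(I)$ are flat. For a.e.\ $x$ with $g(x)\neq0$, all small cubes containing $x$ are flat, by \eqref{eq:lambda} and \eqref{eq:aJ}. So almost every point of $\{g\neq0\}$ belongs to $F_J$ for some top $J$.

We claim that
\begin{equation}\label{eq:pack}
\sum_{J\text{ top}}a_J\ell_J^{N-1}\leq CE.
\end{equation}
Let $J'\subsetneq J$ be two tops, and let $I$ be the largest non-flat cube with $J'\subset I\subset J$. By \eqref{eq:flatstep}, $a_I/\ell_I\geq\frac32a_J/\ell_J$. Therefore
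$$\lambda_{J'}\geq\lambda_I>\eps a_I/\ell_I\geq\tfrac32\eps a_J/\ell_J\geq\tfrac32\lambda_J.$$
Consequently $\sum_{J\text{ top}}\lambda_J\chi_J\leq3\lambda^*$. The parent of a top $J$ is not flat, so \eqref{eq:step} gives $a_J\leq C\ell_J\lambda_J$. Now \eqref{eq:pack} follows from \eqref{eq:lambda}.

Let $J$ be a top. For a.e.\ $x\in F_J$, \eqref{eq:aJ} and \eqref{eq:step} yield $|g(x)|\leq a_J+C\sum_{x\in I\subseteq J}\ell_I\lambda_I$. We write $\lambda_I$ as $\lambda_J$ plus a sum of the non-negative increments $\lambda_{I'}-\lambda_{\widehat{I'}}$, where $I\subseteq I'\subsetneq J$, and change the order of summation. Since $\ell_J\lambda_J\leq a_J$, we get
\begin{equation}\label{eq:major}
|g(x)|\leq\sum_{x\in I\subseteq J}\alpha_I,\qquad\text{where}\quad
\alpha_I=\begin{cases}C_1a_I&\text{if $I$ is a top},\\ C_1\ell_I(\lambda_I-\lambda_{\widehat I})&\text{for other flat } I,\end{cases}
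\end{equation}
with a suitable constant $C_1$. By telescoping, $\sum_I(\lambda_I-\lambda_{\widehat I})\chi_I\leq\lambda^*$. Together with \eqref{eq:lambda} and \eqref{eq:pack} this gives $\sum_{I\text{ flat}}\alpha_I\ell_I^{N-1}\leq CE$.

For a flat cube $I$ and $\xi>0$ define
$$\tau_I=\sum_{I\subseteq I'\subseteq J(I)}\alpha_{I'},\qquad\mathcal F_\xi=\{I\text{ flat}:\ \tau_I-\alpha_I\leq\xi<\tau_I\}.$$
By \eqref{eq:major}, almost every $x$ with $|g(x)|>\xi$ belongs to $F_I$ for some $I\in\mathcal F_\xi$. Moreover,
$$\int_0^\infty\sum_{I\in\mathcal F_\xi}\ell_I^{N-1}\,d\xi=\sum_{I\text{ flat}}\alpha_I\ell_I^{N-1}\leq CE.$$
We can therefore pick $\xi_n\in(2^{n-1},2^n)$, $n\in\mathbb Z$, so that $\sum_n2^n\sum_{I\in\mathcal F_{\xi_n}}\ell_I^{N-1}\leq CE$. By Lemma \ref{lem:iter}, the frames
$$2^{n+1}W_{I'},\qquad n\in\mathbb Z,\quad I\in\mathcal F_{\xi_n},\quad I'\in\mathcal G(I),$$
have the required properties. Indeed, those with a given $n$ dominate $|g|$ a.e.\ on $\{2^n<|g|\leq2^{n+1}\}$. \qed

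\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{teo:est}}
We show by downward induction on $k$ that every $k$-pair $(g,Z)$ satisfies
\begin{equation}\label{eq:ind}
\|\cX^*g\|_1\leq C\big(\cN(g)+\cN(Z)\big).
\end{equation}
The theorem is the case $k=0$. If $k=m$, then \eqref{eq:pair} forces $g=0$ a.e., and there is nothing to prove.

Let $k<m$ and assume \eqref{eq:ind} for $(k+1)$-pairs. Fix a $k$-pair $(g,Z)$ and put $E=\cN(g)+\cN(Z)$. By \eqref{eq:one}, $\cX^*g\leq\cH_g$ on $\{g=0\}$, so it remains to integrate over $\{g\neq0\}$.

\smallskip
\noindent{\bf Step 1.} Let $W\in\cD_1$ be $\C^{m\times(k+1)}$-valued with $\|W\|_*<\infty$, and set
$$F(W)=\big\{x:\ g(x)\neq0,\ \ W^*W\geq2\theta(|W|^2+|g|^2)\mathbf 1\text{ at } x\big\}.$$
We claim that
\begin{equation}\label{eq:claim}
\int_{F(W)}\cX^*g\,dx\leq C\big(\cN(g)+\|W\|_*\big).
\end{equation}
For $x\in F(W)$ let $\Pi=W(W^*W)^{-1}W^*$ be the orthogonal projection onto the range of $W(x)$. We estimate $\Pi Xg$ and $(\mathbf 1-\Pi)Xg$ separately.

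Let $z$ be a column of $W$ multiplied by $1$ or by $i$. We have
$$\re\langle Xg,z\rangle=\re\langle X(g+z),g+z\rangle-\re\langle Xg,g\rangle-\re\langle Xz,g+z\rangle.$$
On $F(W)$ we have $|g|+|z|\leq C|W|$, so \eqref{eq:one} gives
$$|\re\langle Xg,z\rangle|\leq C|W|\big(\cH_{g+z}+\cH_g+\cX^*W\big).$$
The $2(k+1)$ choices of $z$ control $|W^*Xg|$. Since $W^*W\geq2\theta|W|^2\mathbf 1$, it follows that
\begin{equation}\label{eq:par}
|\Pi Xg|\leq C\Big(\cH_g+\cX^*W+\sum_z\cH_{g+z}\Big)\quad\text{a.e.\ on } F(W).
\end{equation}

Write a Hermitian matrix $\Gamma$ of order $k+2$ and positive trace in block form, with $\Gamma_{22}$ of order $k+1$. Fix a smooth function $0\leq\beta\leq1$ of $\Gamma$, homogeneous of degree $0$, which is supported in $\{\Gamma_{22}\geq\theta(\tr\Gamma)\mathbf 1\}$ and equals $1$ in a neighborhood of $\{\Gamma_{22}\geq2\theta(\tr\Gamma)\mathbf 1\}$. Define $\Psi$ by \eqref{eq:Psi} with
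$$\psi(\Gamma)=\beta(\Gamma)\begin{pmatrix}1\\-\Gamma_{22}^{-1}\Gamma_{21}\end{pmatrix}.$$
Let $G=(g,W)$ and
$$g'=\Psi(G)=\beta(G^*G)\big(g-W(W^*W)^{-1}W^*g\big).$$
By Lemma \ref{lem:chain}, $\cN(g')\leq C(\cN(g)+\cN(W))$. We have $W^*g'=0$ and $|g'|\leq|g|$. The support of $\beta$ then ensures that $(g',W)$ is a $(k+1)$-pair. By the induction hypothesis,
\begin{equation}\label{eq:gprime}
\|\cX^*g'\|_1\leq C\big(\cN(g)+\cN(W)\big).
\end{equation}
If $x\in F(W)$, then $\beta=1$ near $G(x)^*G(x)$. Hence, at such a point,
$$d\Psi(G)[(Xg,XW)]=(\mathbf 1-\Pi)Xg+d\Psi(G)[(0,XW)].$$
Since $d\Psi$ is bounded, \eqref{eq:chain} gives
\begin{equation}\label{eq:perp}
|(\mathbf 1-\Pi)Xg|\leq\cX^*g'+C\cX^*W+C\kappa_G\quad\text{a.e.\ on } F(W).
\end{equation}
The right sides of \eqref{eq:par} and \eqref{eq:perp} do not depend on $X$. Integrating them with the help of Proposition \ref{prop:modulus} and \eqref{eq:gprime}, we obtain \eqref{eq:claim}.

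\smallskip
\noindent{\bf Step 2.} Let $W_i$ be the frames of Proposition \ref{prop:frames}. Fix $n$, and let $\Xi_1,\dots,\Xi_n$ be independent square matrices of order $k+1$ with independent standard complex Gaussian entries. Put
$$W=\sum_{i=1}^nW_i\,\Xi_i,\qquad\Omega_n=\Big\{x:\ 0<|g(x)|\leq2\max_{i\leq n}|W_i(x)|\Big\}.$$
Then $\mathbb E\sum_{i\leq n}|\Xi_i|\,\|W_i\|_*\leq CE$, and $\|2W\|_*\leq C\sum_{i\leq n}|\Xi_i|\,\|W_i\|_*$.

For $x\in\Omega_n$ the columns of $2W(x)$ are independent complex Gaussian vectors with covariance $\Sigma=4\sum_{i\leq n}W_i(x)W_i(x)^*$. Because $W_i$ is a $(k+1)$-frame, $W_iW_i^*\leq(k+1)^{-1}|W_i|^2\mathbf 1$. Thus
$$\Sigma\leq(k+1)^{-1}(\tr\Sigma)\mathbf 1,\qquad\tr\Sigma\geq|g(x)|^2.$$
By Lemma \ref{lem:gauss}, $\mathbb P(x\in F(2W))\geq\frac12$. Fubini's theorem and \eqref{eq:claim} now give
$$\frac12\int_{\Omega_n}\cX^*g\,dx\leq\mathbb E\int_{F(2W)}\cX^*g\,dx\leq CE.$$
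The sets $\Omega_n$ increase to $\{g\neq0\}$ up to a null set. Letting $n\to\infty$, we obtain \eqref{eq:ind}. \qed

\subsection{Implication (b)$\implies$(a)}
Assume that $f$ and $Rf$ are integrable. Since $\|P_\rho f\|_1\leq\|f\|_1$, $\|P_\rho f\|_\infty\leq C\rho^{-N}\|f\|_1$ and $N\geq2$, the integral $g=\int_0^\infty P_\rho f\,d\rho$ converges in $L^1+L^\infty$. We have $S_rg=P_rf$.

Choose $f_n\in L^1\cap L^2$ with $f_n\to f$ in $L^1$ and $\|f_n\|_1\leq\|f\|_1$. Put $g_n=\int_0^nP_\rho f_n\,d\rho$. Then $g_n\in\cD_1$, $g_n\to g$ in $L^1+L^\infty$, and $L^{1/2}g_n=f_n-P_nf_n$. Hence $\|L^{1/2}g_n\|_1\leq2\|f\|_1$ and
$$|Dg_n|\leq|Rf|+|R(f_n-f)|+|RP_nf_n|.$$
The second term on the right tends to $0$ in $L^{1,\infty}$. The third tends to $0$ in $L^2$, because $\|P_nf_n\|_2\leq Cn^{-N/2}\|f\|_1$. So in Case A we have $\cN(g)\leq2\|f\|_1+\|Rf\|_1$, and Theorem \ref{teo:est} yields
$$\|f\|_{H^1_L}=\|S^*g\|_1\leq C\big(\|f\|_1+\|Rf\|_1\big).$$

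\subsection{Implication (a)$\implies$(b)}
Let $f\in H^1_L$. Since $P_rf\to f$ in $L^1$ as $r\to0$, we have $\|f\|_1\leq\|f\|_{H^1_L}$. The function $g_n=\int_{1/n}^nP_\rho f\,d\rho$ belongs to $\cD_1$ and satisfies $S^*g_n\leq2\sup_r|P_rf|$. Theorem \ref{teo:est} in Case B gives
$$\|RP_{1/n}f-RP_nf\|_1=\|Dg_n\|_1\leq C\|f\|_{H^1_L}.$$
As $n\to\infty$, $RP_{1/n}f\to Rf$ in $L^{1,\infty}$ and $RP_nf\to0$ in $L^2$. By Fatou's lemma, $\|Rf\|_1\leq C\|f\|_{H^1_L}$. This completes the proof of Theorem \ref{teo:main}. \qed

\appendix

\section{Proof of Lemma \ref{lem:dia}}\label{app}

Let $g\in\cD(Q)$. Since $A_jg\in L^1_{\rm loc}$, we have $g\in W^{1,1}_{\rm loc}$. In particular $\nabla g=0$, and so $Dg=0$, a.e.\ on $\{g=0\}$. Put $|g|_\delta=(|g|^2+\delta^2)^{1/2}$. As $\re\langle iA_jg,g\rangle=0$,
$$\partial_j|g|_\delta=\re\langle D_jg,g\rangle/|g|_\delta.$$
Letting $\delta\to0$ gives the statements about $|g|$.

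Now let $\mu>0$, $f\in L^2$, $g=(\mu+L)^{-1}f$, and $0\leq\varphi\in C_c^\infty(\R^N)$. The function $v=\varphi g/|g|_\delta$ belongs to $\cD(Q)$. It satisfies $\langle V^{1/2}g,V^{1/2}v\rangle\geq0$ and
$$\re\langle D_jg,D_jv\rangle=\partial_j\varphi\,\partial_j|g|_\delta+\frac{\varphi}{|g|_\delta}\Big(|D_jg|^2-\big(\partial_j|g|_\delta\big)^2\Big)\geq\partial_j\varphi\,\partial_j|g|_\delta.$$
Testing the equation $(\mu+L)g=f$ with $v$ and letting $\delta\to0$, we get $(\mu-\Delta)|g|\leq|f|$ in the sense of distributions. Hence $|(\mu+L)^{-1}f|\leq(\mu-\Delta)^{-1}|f|$. The inequality $|K_tf|\leq H_t|f|$ follows from the formula $K_tf=\lim_{n\to\infty}(1+tL/n)^{-n}f$. \qed

\end{document}
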